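\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{N}_{\mathbb{C}}}
\newcommand{\T}{{\scriptscriptstyle\mathsf{T}}}
\newcommand{\He}{{\scriptscriptstyle\mathsf{H}}}
\newcommand{\av}{\boldsymbol{a}}
\newcommand{\hv}{\boldsymbol{h}}
\newcommand{\uv}{\boldsymbol{u}}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\Sm}{\boldsymbol{S}}
\newcommand{\cond}{\,\vert\,}
\newcommand{\dMAT}{d_{\mathrm{MAT}}}

\begin{document}
\title{A Reflection Proof of the DoF Outer Bound for the MISO-BC with Imperfect and Delayed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Yang and Elia gave an outer bound on the degrees-of-freedom (DoF) region of the $K$-user $M\times1$ broadcast channel in which the transmitter has delayed channel state information (CSIT), together with current CSIT whose quality varies across users and time. Their proof rests on an extremal entropy inequality and on a long analysis of expected log-determinants. This note proves the same bound, for all $M$, $K$ and CSIT qualities, with neither tool. The idea is to reflect the estimation error of one user along the channel vector of another. The result is a virtual receiver that is statistically equivalent to the first user, and whose output differs from that user's by a noisy multiple of the second user's output. The chain rule does the rest, and it replaces the $o(\log P)$ error of the original entropy inequality by an explicit constant.
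\end{abstract}

\section{Introduction}

In the multiple-input single-output (MISO) broadcast channel (BC), an $M$-antenna transmitter serves $K$ users with one antenna each. At time $t$, user $k$ observes
\begin{equation}
y_{k,t}=\hv_{k,t}^\T\xv_t+z_{k,t},\qquad k=1,\ldots,K,
\end{equation}
where $\E\|\xv_t\|^2\le P$ and the noise samples $z_{k,t}$ are i.i.d.\ $\CN(0,1)$. For each $t$, the channel matrix $\Sm_t\triangleq[\hv_{1,t}\ \cdots\ \hv_{K,t}]^\T$ has i.i.d.\ $\CN(0,1)$ entries.

Maddah-Ali and Tse~\cite{MAT} showed that outdated CSIT increases the DoF of this channel. The effect of adding imperfect current CSIT was determined for two users by Yang et al.~\cite{YKGY} and by Gou and Jafar~\cite{GJ}. Chen, Yang and Elia~\cite{CYE} then gave an outer bound for arbitrary $M$, $K$ and CSIT qualities, which is the subject of this note. The case of $M\ge K$ with one common quality was also obtained in~\cite{KYG}, and its sum DoF was later shown to be achievable~\cite{KGZE}. The proof in~\cite{CYE}, like those in~\cite{YKGY,YYGK}, reduces to Gaussian inputs by an extremal inequality~\cite{WLS} and then bounds a difference of expected log-determinants over all input covariances. In~\cite{CYE} this last step takes noncentral Wishart estimates, a pivoted QR decomposition and an expansion in principal minors.

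Shorter arguments exist in special cases. With delayed CSIT only, the chain rule and the statistical equivalence of the outputs suffice~\cite{VV}. For $M=K=2$, Gou and Jafar~\cite{GJ} add a virtual receiver with an independently drawn channel and then invert the channel. Tandon, Jafar and Shamai~\cite{TJS} use $M-1$ virtual receivers when current CSIT is either perfect or absent, which gives a bound with weights $1,\frac1M,\ldots,\frac1M$. For the same kind of CSIT and $M\ge K$, Rassouli, Hao and Clerckx~\cite{RHC} obtain the weights $1,\frac12,\ldots,\frac1K$ by reducing to comparisons between the entropies of two single outputs. The hard case of that comparison is an inequality of the type that Davoodi and Jafar~\cite{DJ} prove by discretizing the channel and counting aligned image sets.

The proof below also compares two users at a time, and it also uses a virtual receiver. It differs in two respects. First, the output of one user stays in the conditioning of the other's entropy, which makes the comparison weaker than that of~\cite{RHC,DJ} but still sufficient. Second, the virtual channel is a mirror image of the true one rather than an independent copy. One virtual receiver is then enough for any $M$, and the input never has to be recovered.

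\subsection{CSIT and feedback model}

The model is that of~\cite{CYE}, with the independence conventions used there written out. At time $t$ the transmitter holds an estimate $\hat\Sm_t$ of $\Sm_t$, with rows $\hat\hv_{k,t}^\T$. Let $\Omega^t\triangleq\{\Sm_s,\hat\Sm_s\}_{s\le t}$. The errors
\[
\tilde\hv_{k,t}\triangleq\hv_{k,t}-\hat\hv_{k,t}\sim\CN(0,\sigma_{k,t}^2I_M),\qquad k=1,\ldots,K,
\]
are independent of one another and jointly independent of $(\hat\Sm_t,\Omega^{t-1})$. In particular $\sigma_{k,t}\le1$. The fading in~\cite{CYE} is also i.i.d.\ over time, but this will not be needed.

The quality exponents $\alpha_{k,t}\in[0,1]$ are defined by $\sigma_{k,t}^2\doteq P^{-\alpha_{k,t}}$, understood as usual to hold uniformly in $t$. Let $\bar\alpha_k\triangleq\limsup_n\frac1n\sum_{t=1}^n\alpha_{k,t}$ be the average quality for user $k$. For block length $n$ we put
\begin{equation}\label{eq:L}
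L_k\triangleq\frac1n\sum_{t=1}^n\log\sigma_{k,t}^{-2},\qquad\text{so that}\qquad
\limsup_{n\to\infty}L_k=\bar\alpha_k\log P+o(\log P).
\end{equation}

The messages $W_1,\ldots,W_K$ are uniform, with rates $R_1,\ldots,R_K$. The individual messages, the noise and $\Omega^n$ are mutually independent. The input $\xv_t$ is a function of the messages, of the delayed CSIT $\Omega^{t-1}$ and of the current estimate $\hat\Sm_t$. Each user decodes from its own outputs and $\Omega^n$. A DoF tuple is a limit $d_k=\lim_{P\to\infty}R_k/\log P$ of achievable rates.

\subsection{Organization and contributions}

Section~\ref{sec:main} states the bound, Section~\ref{sec:converse} derives it from a single-letter proposition, and the appendix proves that proposition.
\begin{itemize}
\item The bound, and the genie-aided weighted sum from which its proof starts, are due to~\cite{CYE} and build on~\cite{MAT}.
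\item The contribution here is Proposition~\ref{pro:main} with its proof by reflection. It replaces Proposition~4 of~\cite{CYE}, the three lemmas behind it, and the extremal inequality. Coupling Gaussian variables by reflection is a classical device in probability~\cite{LR}, but we know of no earlier use of it for this problem.
\item The only outside results used are Fano's inequality, Jensen's inequality and the textbook properties of entropy~\cite{CT}.
\end{itemize}

\subsection{Notation}

Logarithms are in base $2$, and $f\doteq P^b$ means $\log f/\log P\to b$ as $P\to\infty$. Transpose and conjugate transpose are written $(\cdot)^\T$ and $(\cdot)^\He$. A subscript $[k]$ collects users $1,\ldots,k$, as in $W_{[k]}=(W_1,\ldots,W_k)$, and $[0]$ is empty. A superscript $t$ collects times $1,\ldots,t$. Finally,
\[
k'\triangleq\min\{k,M\},\qquad \kappa\triangleq\log(\pi e)+M\log e .
\]

\section{Main results}\label{sec:main}

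\begin{theorem}[DoF region outer bound, {\cite[Theorem~1]{CYE}}]\label{thm:main}
For all $M,K\ge1$ and every permutation $\rho$ of $\{1,\ldots,K\}$, every achievable DoF tuple satisfies
\begin{align}
\sum_{k=1}^K\frac{d_{\rho(k)}}{\min\{k,M\}}&\le1+\sum_{k=1}^{K-1}\left(\frac1{\min\{k,M\}}-\frac1{\min\{K,M\}}\right)\bar\alpha_{\rho(k)},\label{eq:main}\\
d_k&\le1,\qquad k=1,\ldots,K.\label{eq:single}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:converse}.
\end{IEEEproof}

\begin{remark}
The proof is valid at every finite $P$. It gives inequality~\eqref{eq:finite} below, whose additive constant is $K\kappa$.
\end{remark}

The optimality results of~\cite{CYE} are drawn from the following consequence, in which $\dMAT\triangleq K/\sum_{k=1}^K(1/k')$.

\begin{corollary}[Sum DoF outer bound, \cite{CYE}]
Every achievable DoF tuple satisfies
\[
\sum_{k=1}^Kd_k\le\dMAT+\Bigl(1-\frac{\dMAT}{\min\{K,M\}}\Bigr)\sum_{k=1}^K\bar\alpha_k .
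\]
\end{corollary}
\begin{IEEEproof}
Add \eqref{eq:main} over the $K$ cyclic shifts and divide by $\sum_k1/k'$.
\end{IEEEproof}

\section{Converse proof of Theorem~\ref{thm:main}}\label{sec:converse}

We begin with a statement about a single channel use.

\begin{proposition}\label{pro:main}
Let $y_k=\hv_k^\T\xv+z_k$ and $\hv_k=\hat\hv_k+\tilde\hv_k$ for $k=1,\ldots,K$, where the $\hv_k$ are i.i.d.\ $\CN(0,I_M)$, $\tilde\hv_k\sim\CN(0,\sigma_k^2I_M)$ with $0<\sigma_k\le1$, $z_k\sim\CN(0,1)$, and $\E\|\xv\|^2\le P$. Let $U$ be such that
\[
(U,\xv,\hat\hv_{[K]}),\quad\tilde\hv_1,\ \ldots,\ \tilde\hv_K,\quad z_1,\ \ldots,\ z_K
\]
are mutually independent, and put $T\triangleq(U,\hat\hv_{[K]},\tilde\hv_{[K]})$. Then
\begin{align}
h(y_j\cond y_{[i]},T)&\le h(y_i\cond y_{[i-1]},T)+\log\sigma_i^{-2}+\kappa, &&1\le i<j\le K,\label{eq:pair}\\
h(y_j\cond y_{[M]},T)&\le\kappa, &&M<j\le K.\label{eq:span}
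\end{align}
\end{proposition}
\begin{IEEEproof}
See Section~\ref{sec:appendix}.
\end{IEEEproof}

By relabeling the users, we may take $\rho$ to be the identity. Define $A_0\triangleq0$ and
\[
A_k\triangleq h(y_{[k]}^n\cond W_{[k]},\Omega^n),\qquad
D_k\triangleq h(y_{k+1}^n\cond y_{[k]}^n,W_{[k]},\Omega^n).
\]
Give user $k$ the outputs and messages of users $1,\ldots,k-1$. By Fano's inequality and the chain rule,
\begin{equation}\label{eq:fano}
n(R_k-\epsilon_n)\le I(W_k;y_{[k]}^n\cond W_{[k-1]},\Omega^n)=A_{k-1}+D_{k-1}-A_k ,
\end{equation}
where $\epsilon_n\to0$. Each single output satisfies
\begin{equation}\label{eq:max}
h(y_{k,t}\cond\hv_{k,t})\le\E\log\Bigl(\pi e\bigl(1+\|\hv_{k,t}\|^2\,\E[\|\xv_t\|^2\cond\hv_{k,t}]\bigr)\Bigr)\le\log(1+P)+\kappa ,
\end{equation}
by the Gaussian maximum entropy bound, $1+ab\le(1+a)(1+b)$, Jensen's inequality and $1+M\le e^M$. Its entropy given anything independent of its noise is at least $\log(\pi e)>0$. Hence all the entropies below are finite, $A_K\ge0$, and $D_0\le n(\log(1+P)+\kappa)$. The case $k=1$ of \eqref{eq:fano}, applied to each user in turn, now gives \eqref{eq:single}.

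Next fix $1\le k<K$ and let $T_t\triangleq(W_{[k]},y_{[k]}^{t-1},\Omega^t)$. Then
\begin{equation}\label{eq:chain}
A_k=\sum_{i=1}^k\sum_{t=1}^nh(y_{i,t}\cond y_{[i-1],t},T_t),\qquad
D_k\le\sum_{t=1}^nh(y_{k+1,t}\cond y_{[k],t},T_t).
\end{equation}
The equality is the chain rule, with the future states dropped because the messages and the outputs up to time $t$ are independent of $\Omega^n$ given $\Omega^t$. The inequality is the chain rule followed by removal of conditioning.

Proposition~\ref{pro:main} applies at time $t$ with $U=(W_{[k]},y_{[k]}^{t-1},\Omega^{t-1})$, since $U$ and $\xv_t$ are functions of the messages, the past noise, $\Omega^{t-1}$ and $\hat\Sm_t$. For each $i\le k$, shorten $y_{[k],t}$ to $y_{[i],t}$ in the bound on $D_k$ and use \eqref{eq:pair} with $j=k+1$. Adding these $k$ inequalities gives
\begin{equation}\label{eq:key}
kD_k\le A_k+n\sum_{i=1}^k(L_i+\kappa).
\end{equation}
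When $k\ge M$, \eqref{eq:span} gives $D_k\le n\kappa$ as well. Therefore
\begin{equation}\label{eq:step}
\frac{A_k+D_k}{(k+1)'}-\frac{A_k}{k'}\le n\Bigl(\frac1{k'}-\frac1{(k+1)'}\Bigr)\sum_{i=1}^kL_i+n\kappa ,
\end{equation}
because the left side equals $\frac{kD_k-A_k}{k(k+1)}$ if $k<M$, and equals $D_k/M$ if $k\ge M$.

Finally, weight \eqref{eq:fano} by $1/(nk')$ and sum over $k$:
\begin{align}
\sum_{k=1}^K\frac{R_k-\epsilon_n}{k'}
&\le\frac1n\left[D_0+\sum_{k=1}^{K-1}\Bigl(\frac{A_k+D_k}{(k+1)'}-\frac{A_k}{k'}\Bigr)-\frac{A_K}{K'}\right]\nonumber\\
&\le\log(1+P)+\sum_{i=1}^{K-1}\Bigl(\frac1{i'}-\frac1{K'}\Bigr)L_i+K\kappa ,\label{eq:finite}
\end{align}
where \eqref{eq:finite} follows from \eqref{eq:step} and the bounds on $D_0$ and $A_K$, the coefficient of $L_i$ being a telescoping sum over $k=i,\ldots,K-1$. Let $n\to\infty$, divide by $\log P$ and let $P\to\infty$. By \eqref{eq:L}, this yields \eqref{eq:main}.\hfill$\blacksquare$

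\begin{remark}
By \eqref{eq:max}, inequality \eqref{eq:pair} holds trivially with $\log(1+P)$ in place of $\log\sigma_i^{-2}$. The theorem therefore also covers alternating CSIT in which some channels are known exactly, with $\sigma_{k,t}=0$ counted as $\alpha_{k,t}=1$.
\end{remark}

\begin{remark}
Proposition~\ref{pro:main} also recovers \cite[Proposition~4]{CYE} in this model. For $l<M$ and $j>l$, summing \eqref{eq:pair} over $i\le l$ gives
\[
l\,h(y_j\cond y_{[l]},T)\le h(y_{[l]}\cond T)+\sum_{i=1}^l(\log\sigma_i^{-2}+\kappa).
\]
Given $m\ge l$, use this for $l<j\le m'$ and use \eqref{eq:span} for $m'<j\le m$. The chain rule then yields
\[
l'\,h(y_{[m]}\cond T)-m'\,h(y_{[l]}\cond T)\le(m'-l')\sum_{i=1}^l\log\sigma_i^{-2}+O(1),
\]
with a constant that depends only on $M$ and $K$. For $l\ge M$ the same inequality follows from \eqref{eq:span} alone.
\end{remark}

\section{Conclusions}

The outer bound of Chen, Yang and Elia follows from the chain rule and one symmetry: reflecting an isotropic estimation error does not change its law. The price $\log\sigma_i^{-2}$ of current CSIT appears because the reflection moves the channel of user $i$ only by a distance of order $\sigma_i$. At no point is it necessary to identify an optimal input distribution or covariance.

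\section{Appendix - Proof of Proposition~\ref{pro:main}}\label{sec:appendix}

Both parts use one elementary estimate.

\begin{lemma}\label{lem:ratio}
If each entry of $\av\in\mathbb{C}^M$ is a ratio of two independent $\CN(0,1)$ variables, then $\E\log\bigl(\pi e(1+\|\av\|^2)\bigr)\le\kappa$.
\end{lemma}
\begin{IEEEproof}
Each $|a_m|^2$ is a ratio of independent unit exponential variables, so $\Pr(|a_m|^2>s)=1/(1+s)$. Thus $\ln(1+|a_m|^2)$ is itself unit exponential and has mean $1$. Now use $1+\|\av\|^2\le\prod_m(1+|a_m|^2)$.
\end{IEEEproof}

\subsection{Proof of \eqref{eq:pair}}

Let
\[
V\triangleq\bigl(U,\ \hat\hv_{[K]},\ \{\tilde\hv_l\}_{l\ne i},\ y_{[i-1]}\bigr),\qquad G\triangleq(V,\tilde\hv_i),
\]
so that conditioning on $(y_{[i-1]},T)$ is the same as conditioning on $G$. Note that $V$ determines $\hat\hv_i$ and $\hv_j$, and that $(V,\xv)$, $\tilde\hv_i$, $z_i$ and $z_j$ are mutually independent.

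Put $\uv\triangleq\hv_j/\|\hv_j\|$ and $g\triangleq\uv^\He\tilde\hv_i/\sigma_i$. Then $g\sim\CN(0,1)$ is independent of $\hv_j$. Reflect the error of user $i$ in the hyperplane orthogonal to $\hv_j$:
\[
\tilde\hv_*\triangleq(I_M-2\uv\uv^\He)\tilde\hv_i=\tilde\hv_i+\xi\hv_j,\qquad \xi\triangleq-\frac{2\sigma_ig}{\|\hv_j\|}.
\]
Here $\xi$ is a function of $G$ and is almost surely nonzero. With fresh noise $z_*\sim\CN(0,1)$, the virtual receiver observes
\[
y_*\triangleq(\hat\hv_i+\tilde\hv_*)^\T\xv+z_*=(\hv_i+\xi\hv_j)^\T\xv+z_* .
\]

First, $y_*$ has the same entropy as $y_i$. Indeed, $I_M-2\uv\uv^\He$ is unitary and is determined by $V$. Hence $\tilde\hv_*$, like $\tilde\hv_i$, is $\CN(0,\sigma_i^2I_M)$ and independent of $(V,\xv)$, so $(V,\tilde\hv_*,y_*)$ has the same law as $(V,\tilde\hv_i,y_i)$. Since $(V,\tilde\hv_*)$ and $G$ determine each other,
\begin{equation}\label{eq:same}
h(y_*\cond G)=h(y_*\cond V,\tilde\hv_*)=h(y_i\cond G).
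\end{equation}

Second, $y_i$ and $y_*$ reveal $y_j$ up to noise:
\[
y_j-\frac{y_*-y_i}{\xi}=z_j+\frac{z_i-z_*}{\xi}.
\]
Given $G$, the right side is Gaussian with variance $1+2/|\xi|^2$, which is at most $\sigma_i^{-2}(1+\|\hv_j/g\|^2)$. Lemma~\ref{lem:ratio} with $\av=\hv_j/g$ gives
\begin{equation}\label{eq:reveal}
h(y_j\cond y_i,y_*,G)\le\log\sigma_i^{-2}+\kappa .
\end{equation}

Expanding $h(y_j,y_*\cond y_i,G)$ in both orders, we conclude that
\begin{align*}
h(y_j\cond y_i,G)&=h(y_*\cond y_i,G)+h(y_j\cond y_i,y_*,G)-h(y_*\cond y_i,y_j,G)\\
&\le h(y_i\cond G)+\log\sigma_i^{-2}+\kappa ,
\end{align*}
where the first term is bounded by removing $y_i$ and using \eqref{eq:same}, the second is bounded by \eqref{eq:reveal}, and the subtracted term is at least $h(z_*)>0$. This is \eqref{eq:pair}.\hfill$\blacksquare$

\subsection{Proof of \eqref{eq:span}}

Almost surely $\hv_1,\ldots,\hv_M$ form a basis, so $\hv_j=\sum_{m=1}^Ma_m\hv_m$ with $\av$ a function of $T$. For each $m$, choose a unit vector $\uv_m$ orthogonal to the other $M-1$ basis vectors and depending only on them. Then $a_m=\uv_m^\He\hv_j/\uv_m^\He\hv_m$ is a ratio of two independent $\CN(0,1)$ variables. Given $T$, the difference
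\[
y_j-\sum_{m=1}^Ma_my_m=z_j-\sum_{m=1}^Ma_mz_m
\]
is Gaussian with variance $1+\|\av\|^2$. Hence $h(y_j\cond y_{[M]},T)\le\E\log\bigl(\pi e(1+\|\av\|^2)\bigr)\le\kappa$ by Lemma~\ref{lem:ratio}.\hfill$\blacksquare$

\begin{thebibliography}{14}

\bibitem{MAT}
M.~A. Maddah-Ali and D.~Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~7, pp.~4418--4431, 2012.

\bibitem{YKGY}
S.~Yang, M.~Kobayashi, D.~Gesbert, and X.~Yi, ``Degrees of freedom of time correlated MISO broadcast channel with delayed CSIT,'' arXiv:1203.2550, 2012.

\bibitem{GJ}
T.~Gou and S.~A. Jafar, ``Optimal use of current and outdated channel state information: Degrees of freedom of the MISO BC with mixed CSIT,'' \emph{IEEE Commun. Lett.}, vol.~16, no.~7, pp.~1084--1087, 2012.

\bibitem{CYE}
J.~Chen, S.~Yang, and P.~Elia, ``On the fundamental feedback-vs-performance tradeoff over the MISO-BC with imperfect and delayed CSIT,'' arXiv:1302.0806, 2013.

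\bibitem{KYG}
P.~de~Kerret, X.~Yi, and D.~Gesbert, ``On the degrees of freedom of the $K$-user time correlated broadcast channel with delayed CSIT,'' arXiv:1301.2138, 2013.

\bibitem{KGZE}
P.~de~Kerret, D.~Gesbert, J.~Zhang, and P.~Elia, ``Optimal DoF of the $K$-user broadcast channel with delayed and imperfect current CSIT,'' arXiv:1604.01653, 2016.

\bibitem{YYGK}
X.~Yi, S.~Yang, D.~Gesbert, and M.~Kobayashi, ``The degrees of freedom region of temporally-correlated MIMO networks with delayed CSIT,'' arXiv:1211.3322, 2012.

\bibitem{WLS}
H.~Weingarten, T.~Liu, S.~Shamai, Y.~Steinberg, and P.~Viswanath, ``The capacity region of the degraded multiple-input multiple-output compound broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, pp.~5011--5023, 2009.

\bibitem{VV}
C.~S. Vaze and M.~K. Varanasi, ``The degrees of freedom regions of two-user and certain three-user MIMO broadcast channels with delayed CSIT,'' arXiv:1101.0306, 2011.

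\bibitem{TJS}
R.~Tandon, S.~A. Jafar, and S.~Shamai, ``Minimum CSIT to achieve maximum degrees of freedom for the MISO BC,'' arXiv:1211.4254, 2012.

\bibitem{RHC}
B.~Rassouli, C.~Hao, and B.~Clerckx, ``DoF analysis of the $K$-user MISO broadcast channel with alternating CSIT,'' arXiv:1311.6647, 2013. See also arXiv:1503.00916.

\bibitem{DJ}
A.~Gholami Davoodi and S.~A. Jafar, ``Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT,'' arXiv:1403.1541, 2014.

\bibitem{LR}
T.~Lindvall and L.~C.~G. Rogers, ``Coupling of multidimensional diffusions by reflection,'' \emph{Ann. Probab.}, vol.~14, no.~3, pp.~860--872, 1986.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.

\end{thebibliography}
\end{document}
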